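\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\newtheorem{result}{}[section]
\theoremstyle{definition}
\newtheorem{example}[result]{}

\newcommand{\F}{\mathbb{F}}
\newcommand{\zt}{\mathbb{Z}/2\mathbb{Z}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\oA}{\mathrm{1A}}
\newcommand{\tB}{\mathrm{2B}}
\newcommand{\tC}{\mathrm{3C}}
\renewcommand{\phi}{\varphi}
\newenvironment{pf}[1][Proof]{\begin{proof}[\normalfont\scshape #1]}{\end{proof}}

\title{A short classification of the two-generated\\
primitive axial algebras of Jordan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hall, Rehren, and Shpectorov determined the primitive axial algebras
of Jordan type $\eta$ that are generated by two axes. We give a short,
self-contained proof of their theorem, for every $\eta\neq0,1$ and
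every field of characteristic other than two. The odd part of one axis
with respect to the other is an eigenvector for a certain element of
the algebra, and computing its eigenvalue in two ways yields both the
multiplication table and the restriction on its parameters. The proof
needs no form of the Seress Lemma, no universal algebra, and no
analysis of ideals or quotients.
\end{abstract}

\section{Introduction}

Fix a field $\F$ in which $2\neq0$ and a scalar
$\eta\in\F\setminus\{0,1\}$. Algebras are over $\F$ and commutative;
neither associativity nor an identity element is assumed. For an
element $a$ of an algebra $A$, let $\ad_a$ be multiplication by $a$,
and put $A_\lambda(a)=\{x\in A\mid ax=\lambda x\}$.

Hall, Rehren, and Shpectorov \cite{HRS} call $A$ a \emph{primitive
axial algebra of Jordan type $\eta$} if it is generated by nonzero
idempotents $a$, its \emph{axes}, such that:
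\begin{enumerate}[(a)]
\item $A=A_1(a)\oplus A_0(a)\oplus A_\eta(a)$;
\item $A_1(a)=\F a$;
\item $A_0(a)A_0(a)\subseteq A_0(a)$;
\item $A_+(a)=A_1(a)\oplus A_0(a)$ and $A_-(a)=A_\eta(a)$ are the even
and odd parts of a $\zt$-grading of $A$.
\end{enumerate}
Condition (c) will play no role, so we define an \emph{$\eta$-axis} to
be a nonzero idempotent satisfying (a), (b), and (d). Our purpose is a
simple proof of the following result, which contains
\cite[Theorem~1.1]{HRS}.

\begin{result}\label{thm-main}
\textup{\textsc{Theorem.}}
An algebra $A$ generated by two $\eta$-axes is isomorphic to one of:
\begin{enumerate}[\upshape(1)]
\item $\oA=\F$;
\item $\tB=\F\oplus\F$;
\item $\tC(\eta)$, of dimension $3$;
\item $\tC(-1)^*$, of dimension $2$, with $\eta=-1$;
\item the symmetric Jordan Clifford algebra $\Cl^J(\F^2,f_\delta)$, of
dimension $3$, with $\eta=\half$ and $\delta\neq2$;
\item the special Jordan algebra $\Cl^0(\F^2,f_2)$, of dimension $2$,
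or the Jordan algebra $\Cl^{00}(\F^2,f_2)$, of dimension $3$, with
$\eta=\half$.
\end{enumerate}
\end{result}

\noindent
The algebras and the bilinear forms $f_\delta$ are defined in
Section~\ref{sec-eg}.

By (d), each $\eta$-axis $a$ gives an automorphism $\tau(a)$ of $A$
that acts as $\pm1$ on $A_\pm(a)$. When nontrivial, it is the
\emph{Miyamoto involution} of $a$. The calculation behind the theorem
also gives the $3$-transposition property \cite[Theorem~1.3]{HRS}
directly, without passing through the classification.

\begin{result}\label{thm-3tr}
\textup{\textsc{Theorem.}}
If $\eta\neq\half$ and $a,b$ are $\eta$-axes of an algebra, then
$\tau(a)\tau(b)$ has order $1$, $2$, or $3$.
\end{result}

These results have their origin in the work of Miyamoto \cite{Mi},
Matsuo \cite{Ma}, and Sakuma \cite{Sa} on Griess algebras, and in its
extension to Majorana algebras \cite{IPSS}. So does the general method
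of expanding one axis in the eigenspaces of another and comparing
components. In those settings there is an associative bilinear form,
which is not given here.

The proof in \cite[Section~4]{HRS} has three stages. First the Seress
Lemma, a partial associative law that depends on (c), is used to show
that $\sigma=ab-\eta a-\eta b$ acts as a scalar, where $a$ and $b$ are
the generators. This makes $A$ a quotient of a $3$-dimensional algebra
$B(\eta,\phi)$. Next the eigenspaces and all the ideals of
$B(\eta,\phi)$ are found. Finally the square of an $\eta$-eigenvector
is expanded, and one of its coefficients is factored, to decide which
quotients have Jordan type.

Rowen and Segev \cite{RS1,RS2} allowed noncommutative algebras and
generators of different types. They discovered that (c) is redundant
for two generators \cite[Corollary~2.11]{RS1}, so its omission here is
not new. Their argument uses a generalized Seress Lemma and treats
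dimension $2$ by a separate calculation. For commutative algebras of
dimension $3$ with generators of equal type it arrives at
$B(\eta,\phi)$ and refers to \cite{HRS}; see
\cite[Proposition~2.10]{RS1}. Classifications under weaker primitivity
assumptions appear in \cite{Ya} and \cite{RS4}.

We take the element $\sigma$ and its action on $a$ and $b$ from
\cite[Lemmas~4.1 and~4.2]{HRS}, and Lemma~\ref{lem-odd} with its proof
from \cite[Lemma~2.4]{RS1}. The identity $b_+b_-=\half b_-$ for the
even and odd parts of an idempotent is also familiar; it is used, for
example, in \cite[Section~3]{RS3}. The simplification comes from
letting $\sigma$ act on $b_-$. Since $\sigma$ is even, it has the same
eigenvalue on $b_-$ as on $b$. Since $\sigma$ is a combination of $a$
and $b_+$, which act on $b_-$ as $\eta$ and $\half$, that eigenvalue
can also be read off directly. The resulting linear equation
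\eqref{eq-key} replaces both the Seress Lemma and the expansion of the
square. As it holds in $A$ itself, whatever the dimension, there is no
need to construct $B(\eta,\phi)$ or to find its ideals.

Section~\ref{sec-grad} has two elementary lemmas, and
Section~\ref{sec-eg} defines the algebras in the conclusion.
Theorems \ref{thm-main} and~\ref{thm-3tr} are proved in Sections
\ref{sec-two} and~\ref{sec-auto}. No result from the literature is
assumed.

\section{Gradings and axes}\label{sec-grad}

\begin{result}\label{lem-graded}
\textup{\textsc{Lemma.}}
Let $A=A_+\oplus A_-$ be a $\zt$-graded algebra, and let $x=x_++x_-$
with $x_\pm\in A_\pm$.
\begin{enumerate}[\upshape(a)]
\item If $x^2=x$, then $x_+x_-=\half x_-$.
\item If $s\in A_+$ and $sx=\lambda x$ with $\lambda\in\F$, then
$sx_\pm=\lambda x_\pm$.
\end{enumerate}
\end{result}

\begin{pf}
The odd part of $x^2$ is $2x_+x_-$. The even and odd parts of $sx$ are
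$sx_+$ and $sx_-$.
\end{pf}

Note that distinct nonzero idempotents are never proportional.

\begin{result}\label{lem-odd}
\textup{\textsc{Lemma.}}
If $a$ and $b$ are distinct $\eta$-axes of $A$ with $ab\neq0$, then
$b\notin A_+(a)$.
\end{result}

\begin{pf}
Otherwise $ab=\lambda a$ with $\lambda\neq0$. Then $\lambda$ is an
eigenvalue of $\ad_b$, so it is $1$ or $\eta$. If $\lambda=1$, then
$a\in\F b$ and so $a=b$. If $\lambda=\eta$, then $a\in A_-(b)$ while
$a=a^2\in A_+(b)$, and so $a=0$. Both are contradictions.
\end{pf}

\section{Examples}\label{sec-eg}

The names below are those of \cite[Section~3]{HRS}, where $f_\delta$
is written $b_\delta$.

\begin{example}\label{eg-assoc}
The algebras $\oA$ and $\tB$ are $\F$ and $\F\oplus\F$, with their
usual products.
\end{example}

\begin{example}\label{eg-3C}
The algebra $\tC(\eta)$ has a basis of idempotents $c_0,c_1,c_2$ with
\[
c_ic_j=\tfrac{\eta}{2}(c_i+c_j-c_k)\qquad\text{for }\{i,j,k\}=\{0,1,2\}.
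\]
When $\eta=-1$, the sum $c_0+c_1+c_2$ annihilates the algebra, and
setting it to $0$ gives $\tC(-1)^*$. Thus $\tC(-1)^*$ has a basis of
idempotents $d_0,d_1$ with $d_0d_1=-d_0-d_1$.
\end{example}

\begin{example}\label{eg-Cl}
For $\delta\in\F$, let $f_\delta$ be the symmetric bilinear form on
$\F^2=\F v_0\oplus\F v_1$ with $f_\delta(v_i,v_i)=2$ and
$f_\delta(v_0,v_1)=\delta$. Its Clifford algebra has the relations
$v\cdot w+w\cdot v=f_\delta(v,w)1$. The elements fixed by reversal
form the special Jordan algebra $\Cl^J(\F^2,f_\delta)$ under the
product $xy=\half(x\cdot y+y\cdot x)$. This algebra has basis
$1,v_0,v_1$, where $1$ is the identity and
\[
v_0^2=v_1^2=1,\qquad v_0v_1=\tfrac{\delta}{2}\,1 .
\]
\end{example}

\begin{example}\label{eg-Cl0}
For $\delta=2$, the idempotents $e_i=\half(1+v_i)$ satisfy
$e_0e_1=\half(e_0+e_1)$. They are a basis of the subalgebra
$\Cl^0(\F^2,f_2)$.

The algebra $\Cl^{00}(\F^2,f_2)$ has basis $e_0',e_1',s$, where the
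$e_i'$ are idempotents, $s$ annihilates the algebra, and
$e_0'e_1'=\half(e_0'+e_1')+s$. It is a Jordan algebra: for
$x=\alpha e_0'+\beta e_1'+\gamma s$ we have
$x^2\in(\alpha+\beta)x+\F s$, so $\ad_{x^2}$ commutes with $\ad_x$.
\end{example}

\section{Algebras generated by two axes}\label{sec-two}

Let $a$ and $b$ be distinct $\eta$-axes of an algebra $A$, with
$ab\neq0$. Write $b=b_++b_-$ with $b_\pm\in A_\pm(a)$. By
Lemma~\ref{lem-odd} we have $b_-\neq0$. Since $b_+\in\F a\oplus
A_0(a)$, there is a scalar $\phi$ with $ab_+=\phi a$. Put
\[
\sigma=ab-\eta a-\eta b,\qquad \pi=(1-\eta)\phi-\eta .
\]
Then
\begin{equation}\label{eq-sigma}
ab=\phi a+\eta b_-\qquad\text{and}\qquad
\sigma=(\phi-\eta)a-\eta b_+\in A_+(a).
\end{equation}
Interchanging $a$ and $b$ preserves the hypotheses and the element
$\sigma$. Let $\phi'$ and $\pi'$ be the scalars that then take the
place of $\phi$ and $\pi$.

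\begin{result}\label{prop-key}
\textup{\textsc{Proposition.}}
\begin{enumerate}[\upshape(a)]
\item The subalgebra generated by $a$ and $b$ is $\F a+\F b+\F\sigma$,
and $\sigma$ acts on it as the scalar $\pi$.
\item If $\eta\neq\half$, then $\phi=\frac{\eta}{2}$ and
$b^{\tau(a)}=a+b-\frac{2}{\eta}ab=a^{\tau(b)}$.
\end{enumerate}
\end{result}

\begin{pf}
By \eqref{eq-sigma} we have $\sigma a=\pi a$, and by symmetry $\sigma
b=\pi'b$. As $\sigma\in A_+(a)$, Lemma~\ref{lem-graded}(b) gives
$\sigma b_\pm=\pi'b_\pm$. On the other hand $ab_-=\eta b_-$, and
$b_+b_-=\half b_-$ by Lemma~\ref{lem-graded}(a); so \eqref{eq-sigma}
gives $\sigma b_-=\eta(\phi-\eta-\half)b_-$. Since $b_-\neq0$, the two
eigenvalues agree:
\begin{equation}\label{eq-key}
(1-\eta)\phi'-\eta=\eta\left(\phi-\eta-\half\right).
\end{equation}
By symmetry this also holds with $\phi$ and $\phi'$ interchanged.
Subtracting, we get $(1-\eta)(\phi'-\phi)=-\eta(\phi'-\phi)$. Hence
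$\phi'=\phi$ and $\pi'=\pi$.

(a) Now $\sigma$ acts as $\pi$ on $a$, $b$, and $b_+$, and therefore
on $\sigma\in\F a+\F b_+$. Together with $ab=\eta a+\eta b+\sigma$,
this shows that $\F a+\F b+\F\sigma$ is closed under multiplication.

(b) With $\phi'=\phi$, equation \eqref{eq-key} reads
$(1-2\eta)\phi=(1-2\eta)\frac{\eta}{2}$. So $\phi=\frac{\eta}{2}$, and
\eqref{eq-sigma} gives $b^{\tau(a)}=b-2b_-=a+b-\frac{2}{\eta}ab$. The
last expression is symmetric in $a$ and $b$, so it also equals
$a^{\tau(b)}$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm-main}]
Let $a$ and $b$ be the generators. If $a=b$, then $A$ is $\oA$; and if
$ab=0$, then $A$ is $\tB$. Otherwise $a$ and $b$ are linearly
independent and Proposition~\ref{prop-key} applies, so
$A=\F a+\F b+\F\sigma$ has dimension $2$ or $3$.

\smallskip
(i) \emph{Dimension $2$.} Write $\sigma=\alpha a+\beta b$. Since
$A_+(a)$ contains $\sigma$ and $a$ but not $b$, we have $\beta=0$; by
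symmetry $\alpha=0$. Thus $\sigma=0$, so that $\pi=0$ and
$ab=\eta(a+b)$. If $\eta=\half$, then $A$ is $\Cl^0(\F^2,f_2)$. If
$\eta\neq\half$, then $\phi=\frac{\eta}{2}$ and
$0=\pi=-\frac{\eta}{2}(1+\eta)$. Hence $\eta=-1$, and $A$ is
$\tC(-1)^*$.

\smallskip
(ii) \emph{Dimension $3$, with $\eta\neq\half$.} By
Proposition~\ref{prop-key}(b), the idempotent
$c=b^{\tau(a)}=a^{\tau(b)}$ satisfies
\[
ab=\tfrac{\eta}{2}(a+b-c).
\]
In particular $a,b,c$ is a basis. The automorphisms $\tau(a)$ and
$\tau(b)$ permute it as the transpositions $(b,c)$ and $(a,c)$, so
they carry the displayed relation to the other two relations of
\ref{eg-3C}. Thus $A$ is $\tC(\eta)$.

\smallskip
(iii) \emph{Dimension $3$, with $\eta=\half$.} Here
$ab=\half(a+b)+\sigma$. If $\pi=0$, then $\sigma$ annihilates $A$, and
the basis $a,b,\sigma$ identifies $A$ with $\Cl^{00}(\F^2,f_2)$. If
$\pi\neq0$, then $1=\pi^{-1}\sigma$ is an identity element. With
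$v_0=2a-1$ and $v_1=2b-1$, the basis $1,v_0,v_1$ satisfies
\[
v_0^2=v_1^2=1,\qquad v_0v_1=4\sigma+1=(4\pi+1)1 .
\]
So $A$ is $\Cl^J(\F^2,f_\delta)$ with $\delta=8\pi+2\neq2$.
\end{pf}

\section{Miyamoto involutions}\label{sec-auto}

Proposition~\ref{prop-key} does not assume that $a$ and $b$ generate
$A$, so it also controls their Miyamoto involutions on a larger
algebra. The deduction is the usual one, as in
\cite[Section~5]{HRS}.

\begin{pf}[Proof of Theorem \ref{thm-3tr}]
An automorphism $g$ maps $A_\lambda(b)$ onto $A_\lambda(b^g)$, so
$b^g$ is an $\eta$-axis with $\tau(b^g)=g^{-1}\tau(b)g$. If $a=b$ or
$ab=0$, then $b^{\tau(a)}=b$. In that case $\tau(a)$ and $\tau(b)$
commute, and $(\tau(a)\tau(b))^2=1$. Otherwise
$b^{\tau(a)}=a^{\tau(b)}$ by Proposition~\ref{prop-key}(b). Then
$\tau(a)\tau(b)\tau(a)=\tau(b)\tau(a)\tau(b)$, which says that
$(\tau(a)\tau(b))^3=1$.
\end{pf}

\begin{thebibliography}{99}

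\bibitem{HRS}
J.I.~Hall, F.~Rehren, and S.~Shpectorov,
\emph{Primitive axial algebras of Jordan type},
J. Algebra \textbf{437} (2015), 79--115; arXiv:1403.1898.
Numbering follows the version of 7 March 2014.

\bibitem{IPSS}
A.A.~Ivanov, D.V.~Pasechnik, \'A.~Seress, and S.~Shpectorov,
\emph{Majorana representations of the symmetric group of degree $4$},
J. Algebra \textbf{324} (2010), 2432--2463.

\bibitem{Ma}
A.~Matsuo,
\emph{$3$-transposition groups of symplectic type and vertex operator
algebras}, first version, arXiv:math/0311400v1.

\bibitem{Mi}
M.~Miyamoto,
\emph{Griess algebras and conformal vectors in vertex operator
algebras}, J. Algebra \textbf{179} (1996), 523--548.

\bibitem{RS1}
L.~Rowen and Y.~Segev,
\emph{Axes of Jordan type in non-commutative algebras},
arXiv:2108.06992.

\bibitem{RS2}
L.~Rowen and Y.~Segev,
\emph{Axes in non-associative algebras},
Turkish J. Math. \textbf{45} (2021), 2366--2381.

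\bibitem{RS3}
L.~Rowen and Y.~Segev,
\emph{Structure of primitive axial algebras}, arXiv:2206.04120.

\bibitem{RS4}
L.~Rowen and Y.~Segev,
\emph{Weakly primitive axial algebras}, arXiv:2408.08606.

\bibitem{Sa}
S.~Sakuma,
\emph{$6$-transposition property of $\tau$-involutions of vertex
operator algebras}, Int. Math. Res. Not. (2007), Art. ID rnm030.

\bibitem{Ya}
T.~Yabe,
\emph{Universal decomposition algebras and the classification of
$2$-generated non-primitive axial algebras of Jordan type},
arXiv:2207.01225.

\end{thebibliography}

\end{document}
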